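\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A perturbation method that solves subdiffusion--reaction equations at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum the perturbation series for the subdiffusion--reaction equations of the process ${\rm A}+{\rm B}\to\emptyset$. The series has a finite radius of convergence, but we prove that the solution is holomorphic in a half-plane of complex reaction rates. The first $N$ terms therefore give an explicit approximate solution which converges geometrically at every time. Its error is $O(N^{-1/3})$ uniformly in position, time and reaction rate, for all bounded nonnegative initial concentrations and in any dimension. For initially separated reactants this uniform rate is exact.
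\end{abstract}

\section{Introduction}

Nonlinear equations with a fractional time derivative can seldom be solved in closed form, and the accuracy of their approximate solutions is seldom known. This is the situation for two substances which subdiffuse and undergo the reaction ${\rm A}+{\rm B}\to\emptyset$. Their concentrations obey \cite{yal,kl,lkp}
\begin{equation}\label{eq:AB}
\frac{\partial^\alpha A}{\partial t^\alpha}=D\Delta A-kAB\;,\qquad
\frac{\partial^\alpha B}{\partial t^\alpha}=D\Delta B-kAB\;,
\end{equation}
where $D>0$ is the common subdiffusion coefficient and $k>0$ is the reaction rate constant. For $0<\alpha<1$ the time derivative is the Caputo one,
\[
\frac{\partial^\alpha f(t)}{\partial t^\alpha}=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{f'(t')}{(t-t')^\alpha}\,dt'\;,
\]
and normal diffusion, $\alpha=1$, is included. The basic example is a one-dimensional system with separated reactants,
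\begin{equation}\label{eq:step}
A(x,0)=C_0\Theta(-x)\;,\qquad B(x,0)=C_0\Theta(x)\;,
\end{equation}
$\Theta$ being the Heaviside function. We allow $x\in\mathbb R^d$ and any Borel initial data with
\begin{equation}\label{eq:data}
A(x,0)\ge0\;,\qquad B(x,0)\ge0\;,\qquad A(x,0)+B(x,0)\le C_0\;.
\end{equation}
This covers unequal concentrations, curved interfaces and mixed reactants.

The existing approximations describe either long or short times. At long times one uses the scaling method \cite{yal} or the quasistatic approximation \cite{kl}. Both extend the theory of G\'alfi and R\'acz \cite{gr}, which was made rigorous for $\alpha=1$ in \cite{sws}. At short times one expands in the reaction rate, as was done for normal diffusion in \cite{thktw,trev}. Lewandowska, Koszto{\l}owicz and Piwnik \cite{lkp} applied this expansion to Eqs.~(\ref{eq:AB}) and~(\ref{eq:step}). They gave the zeroth and first orders and compared them with numerical solutions. The agreement deteriorated with time, and no error estimate was obtained.

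Adding higher orders does not remove this defect. The expansion parameter is $\epsilon=kC_0t^\alpha$, and we show that the series diverges when $\epsilon$ is large. Our main observation is that the singularities responsible for the divergence cannot lie to the right of the disc of convergence. The solution is holomorphic in the half-plane $\re\epsilon>-R$, where $R$ is the radius of convergence, and it is dominated there by the solution with the real parameter $\re\epsilon$ (Theorem~\ref{th:half}). Consequently it is the sum of a power series in
\begin{equation}\label{eq:zeta}
\zeta=\frac{kC_0t^\alpha}{kC_0t^\alpha+\Gamma(1+\alpha)}
\end{equation}
which converges at all times. From the first $N$ perturbation terms we build an approximate solution whose error is at most $C_0\min\{\zeta^N,\,6(d/N)^{1/3}\}$ (Theorem~\ref{th:main}). To our knowledge, no perturbative solution of Eqs.~(\ref{eq:AB}) and~(\ref{eq:step}) has been shown to converge at all times, even for $\alpha=1$.

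Three of our tools are classical. They are invariant convex sets for parabolic systems \cite{w,ccs}, Euler's transformation of series \cite{h}, and the optimal recovery of a bounded analytic function from finitely many data \cite{o}. We add that for $\alpha=1$ and $A\equiv B$ the domination property follows from the Laplace functional of super-Brownian motion \cite{wat}. That representation does not cover separated reactants. The new ingredient which does cover them is the invariant cone~(\ref{eq:cone}).

\section{The perturbation method}

As in \cite{lkp}, we put
\[
x=\rho\sqrt{Dt_s^\alpha}\;,\quad t=\tau t_s\;,\quad a=A/C_0\;,\quad b=B/C_0\;,\quad \epsilon=kC_0t_s^\alpha\;,
\]
and obtain
\begin{equation}\label{eq:ab}
\partial_\tau^\alpha a=\Delta a-\epsilon ab\;,\qquad \partial_\tau^\alpha b=\Delta b-\epsilon ab\;.
\end{equation}
The class~(\ref{eq:data}) is unchanged by this rescaling. We may therefore choose $t_s$ to be the time of observation, work with $0\le\tau\le1$, and read off the results at $\tau=1$. Throughout, $\gamma=\Gamma(1+\alpha)$, so that $0.885<\gamma\le1$.

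\subsection{Integral form of the equations}

Let $E_\alpha$ be the Mittag-Leffler function and $M_\alpha$ the Mainardi function \cite{m}. The latter is the probability density on $(0,\infty)$ with
\[
\int_0^\infty e^{-sr}M_\alpha(r)\,dr=E_\alpha(-s)\;,\qquad
\int_0^\infty r^\nu M_\alpha(r)\,dr=\frac{\Gamma(1+\nu)}{\Gamma(1+\alpha\nu)}\quad(\nu>-1)\;.
\]
For $\alpha=1$ it is the unit mass at $r=1$. For $\lambda\ge0$ we use the standard solution operators \cite{zj}
\begin{align*}
S_\lambda f(\tau)&=\int_0^\infty M_\alpha(r)\,e^{r\tau^\alpha(\Delta-\lambda)}f\,dr\;,\\
G_\lambda h(\tau)&=\int_0^\tau\theta^{\alpha-1}\int_0^\infty\alpha rM_\alpha(r)\,e^{r\theta^\alpha(\Delta-\lambda)}h(\tau-\theta)\,dr\,d\theta\;,
\end{align*}
and write $S=S_0$, $G=G_0$. Their kernels are nonnegative, with Fourier--Laplace transforms
\begin{equation}\label{eq:symb}
\frac{s^{\alpha-1}}{s^\alpha+\lambda+|\xi|^2}\qquad\text{and}\qquad\frac1{s^\alpha+\lambda+|\xi|^2}\;,
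\end{equation}
respectively. The transforms give $S=S_\lambda+\lambda G_\lambda S$ and $G=G_\lambda+\lambda G_\lambda G$. Hence, for bounded $w$ and $h$,
\begin{equation}\label{eq:shift}
w=Sw(\cdot,0)+Gh\quad\Longrightarrow\quad w=S_\lambda w(\cdot,0)+G_\lambda(\lambda w+h)\;.
\end{equation}
In particular $S_\lambda1+\lambda G_\lambda1=1$, where $S_\lambda1=E_\alpha(-\lambda\tau^\alpha)$. With the norm $\|h\|_\mu=\sup e^{-\mu\tau}|h|$ we also have
\begin{equation}\label{eq:norm}
\|G_\lambda h\|_\mu\le\frac{\|h\|_\mu}{\mu^\alpha+\lambda}\;,\qquad
G\tau^\nu=\frac{\Gamma(1+\nu)}{\Gamma(1+\nu+\alpha)}\,\tau^{\nu+\alpha}\;.
\end{equation}

By a solution of Eqs.~(\ref{eq:ab}) we mean, as usual, a mild solution. This is a pair of bounded Borel functions on $\mathbb R^d\times[0,1]$ with
\begin{equation}\label{eq:mild}
a=a_0-\epsilon G(ab)\;,\qquad b=b_0-\epsilon G(ab)\;,
\end{equation}
where $a_0=Sa(\cdot,0)$ and $b_0=Sb(\cdot,0)$. We let $\epsilon$ be complex and denote by $\Omega$ the set of $\epsilon$ for which a solution exists.

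\begin{lemma}\label{le:basic}
The solution is unique, $\Omega$ is open, and the solution is holomorphic in $\epsilon\in\Omega$ in the supremum norm. If $\epsilon_j\in\Omega$ tend to $\epsilon$ and the corresponding solutions are uniformly bounded, then $\epsilon\in\Omega$.
\end{lemma}

\begin{proof}
Eqs.~(\ref{eq:mild}) reduce to $y=\epsilon G[(a_0-y)(b_0-y)]$ for $y=a_0-a=b_0-b$. The linearization $I+\epsilon G[(a+b)\,\cdot\,]$ is invertible, by (\ref{eq:norm}) with large $\mu$. The implicit function theorem gives openness and holomorphy. If two solutions with parameters $\epsilon,\epsilon'$ are bounded by $M$, then
\[
\|y-y'\|_\mu\le\mu^{-\alpha}\bigl(M^2|\epsilon-\epsilon'|+2M|\epsilon'|\,\|y-y'\|_\mu\bigr)\;.
\]
For large $\mu$ this gives uniqueness, and it shows that the solutions for $\epsilon_j$ form a Cauchy sequence.
\end{proof}

The next lemma is a fractional version of Weinberger's invariance theorem \cite{w}.

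\begin{lemma}\label{le:inv}
Let $f:\mathbb R^n\to\mathbb R^n$ be a polynomial map. Let $K$ be a closed convex set which solutions of $\dot w=f(w)$ cannot leave forward in time. If $w$ is bounded, $w=Sw(\cdot,0)+Gf(w)$, and $w(\cdot,0)$ takes values in $K$, then so does $w$.
\end{lemma}

\begin{proof}
Let $\delta$ be the distance to $K$, which is a convex function. Follow the ordinary equation for a time $1/\lambda$ from the point of $K$ nearest to $w$. The end point lies in $K$, so for all large $\lambda$
\[
\delta\bigl(w+f(w)/\lambda\bigr)\le(1+C/\lambda)\,\delta(w)+C/\lambda^2\;,
\]
where $C$ depends only on $f$, $K$ and $\sup|w|$. By (\ref{eq:shift}), $w=S_\lambda w(\cdot,0)+\lambda G_\lambda[w+f(w)/\lambda]$. The right-hand side is an average with respect to a probability measure. Jensen's inequality and (\ref{eq:norm}) give
\[
(\mu^\alpha+\lambda)\|\delta(w)\|_\mu\le(\lambda+C)\|\delta(w)\|_\mu+C/\lambda\;.
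\]
Take $\mu^\alpha=C+1$ and let $\lambda\to\infty$.
\end{proof}

For real $\epsilon\in\Omega$ the solution is real, by uniqueness. For $\epsilon\ge0$, Lemma~\ref{le:inv} shows that $a,b\ge0$ and $a+b\le1$. Lemma~\ref{le:basic} then gives $[0,\infty)\subset\Omega$.

The difference $u=b-a=b_0-a_0$ is real and independent of $\epsilon$. The only unknown is thus
\begin{equation}\label{eq:m}
m=a-\max(-u,0)=b-\max(u,0)\;,
\end{equation}
which for real $\epsilon$ is the smaller of the two concentrations.

\subsection{The terms of all orders}

Substituting $a=\sum_n\epsilon^na_n$ and $b=\sum_n\epsilon^nb_n$ into Eqs.~(\ref{eq:mild}), we get the hierarchy of \cite{lkp} in the form of quadratures,
\begin{equation}\label{eq:rec}
a_{n+1}=b_{n+1}=-G\sum_{j=0}^na_jb_{n-j}\;,\qquad n\ge0\;.
\end{equation}
Let $R$ be the radius of convergence of $\sum_n\epsilon^na_n$ in the supremum norm on $\mathbb R^d\times[0,1]$. For $|\epsilon|<R$ the sums of the series solve Eqs.~(\ref{eq:mild}).

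\begin{proposition}\label{pr:series}
\begin{enumerate}
\item[(a)] We have $(-1)^na_n\ge0$, and for all $\epsilon\ge0$ and $N\ge0$
\[
0\le(-1)^N\Bigl(a-\sum_{n<N}\epsilon^na_n\Bigr)\le\epsilon^N|a_N|\;.
\]
\item[(b)] We have $R\ge\gamma/2$, and $0\le m\le1$ for all real $\epsilon>-\gamma/2$.
\item[(c)] If neither initial concentration vanishes almost everywhere, then the radius of convergence of $\sum_n\epsilon^na_n(\rho,1)$ is finite for every $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The signs follow from (\ref{eq:rec}) by induction. Let $e_N$ be the middle expression in (a), and let $e_N'$ be its analogue for $b$. Then $e_0=a\ge0$, $e_0'=b\ge0$, and Eqs.~(\ref{eq:mild}) and~(\ref{eq:rec}) give
\[
e_{N+1}=e'_{N+1}=\epsilon G\Bigl[b\,e_N+\sum_{j<N}\epsilon^j|a_j|\,e'_{N-j}\Bigr]\;.
\]
Hence $e_N\ge0$ for all $N$. The upper bound follows from $e_N+e_{N+1}=\epsilon^N|a_N|$.

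(b) Put $\beta_0=1/2$ and $\beta_{n+1}=\gamma^{-1}\sum_{j=0}^n\beta_j\beta_{n-j}$. We have $a_0+b_0\le2\beta_0$ and $a_0b_0\le\beta_0^2$. Since $\Gamma$ is logarithmically convex, (\ref{eq:norm}) gives $G\tau^{n\alpha}\le\tau^{(n+1)\alpha}/\gamma$. By induction, $|a_n|\le\beta_n\tau^{n\alpha}$ for $n\ge1$. Now $\beta_n=2^{-n-1}\gamma^{-n}{\rm Cat}_n$, where ${\rm Cat}_n$ are the Catalan numbers. Therefore
\[
\sum_{n\ge0}\beta_n(\gamma/2)^n=\frac12\sum_{n\ge0}4^{-n}{\rm Cat}_n=1\;.
\]
As $\min(a_0,b_0)\le\beta_0$, this proves (b) for $\epsilon\le0$. For $\epsilon\ge0$ we already know that $0\le m\le1/2$.

(c) Let $Q$ be a unit cube containing $\rho$. There are $\kappa_1,\kappa_2>0$ such that $a_0,b_0\ge\kappa_1$ on $Q\times[\frac12,1]$ and
\[
\int_0^\infty\alpha rM_\alpha(r)\,e^{r\theta^\alpha\Delta}\mathbf 1_Q\,dr\ge\kappa_2\quad\text{on }Q\;,\qquad0<\theta\le1\;.
\]
Also $\int_0^1\theta^{\alpha-1}(1-\theta)^{n\alpha}d\theta\ge1/(n+1)$. The sum in (\ref{eq:rec}) has $n+1$ terms of the same sign. Induction therefore gives
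\[
|a_n|,\ |b_n|\ge\kappa_1(\kappa_1\kappa_2)^n(\tau-\tfrac12)^{n\alpha}\quad\text{on }Q\times[\tfrac12,1]\;.\qedhere
\]
\end{proof}

By (a), the first-order approximation $a_0+\epsilon a_1$ used in \cite{lkp} is always a lower bound. The exact correction $a_1$ is never positive, so the cut-off imposed on it in \cite{lkp} is not needed. For the data~(\ref{eq:step}) the functions $a_n(\rho,1)$ do not depend on $t_s$. Part (c) then says that at each fixed $x/\sqrt{Dt^\alpha}$ the series diverges after a finite time.

\subsection{Continuation beyond the disc of convergence}

\begin{theorem}\label{th:half}
The half-plane $\re\epsilon>-R$ is contained in $\Omega$. In this half-plane, for all $\rho$ and $\tau$,
\begin{equation}\label{eq:ridge}
|m(\rho,\tau;\epsilon)|\le m(\rho,\tau;\re\epsilon)\;.
\end{equation}
The same inequality holds for $a$ and for $b$.
\end{theorem}

\begin{proof}
We know that $(-R,\infty)\subset\Omega$. Let $\epsilon\in\Omega$ and $\sigma=\re\epsilon>-R$. Let $v=a+b$ be the total concentration for the parameter $\epsilon$, and let $p$ be the total concentration for the parameter $\sigma$. The triple $(u,v,p)\in\mathbb R\times\mathbb C\times\mathbb R$ solves a system of the type in Lemma~\ref{le:inv}. Its ordinary equations are
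\begin{equation}\label{eq:ode}
\dot u=0\;,\qquad\dot v=-\frac\epsilon2(v^2-u^2)\;,\qquad\dot p=-\frac\sigma2(p^2-u^2)\;.
\end{equation}
Writing $a=(v-u)/2$ and $b=(v+u)/2$, we define
\begin{equation}\label{eq:cone}
K=\Bigl\{(u,v,p):\ p\ge0\;,\ \re v\ge0\;,\ |a|+|b|\le\sqrt{p\,\re v}\Bigr\}\;.
\end{equation}
This closed cone is convex, because $|a|+|b|$ is convex and $\sqrt{p\,\re v}$ is concave.

We claim that $K$ is invariant under Eqs.~(\ref{eq:ode}). Suppose first that $u>0$. Then $|a|+|b|>0$ and $|b|^2-|a|^2=u\,\re v$. The last condition in (\ref{eq:cone}) thus becomes $u(|a|+|b|)\le p(|b|-|a|)$. It follows that a point with $u>0$ belongs to $K$ if and only if
\begin{equation}\label{eq:ratio}
p\ge u\quad\text{and}\quad|a|\le q|b|\;,\qquad\text{where }q=\frac{p-u}{p+u}\;.
\end{equation}
Along a solution of Eqs.~(\ref{eq:ode}) starting from such a point, $p\ge u$ persists. We also have $\dot a=\dot b=-\epsilon ab$, so $b$ never vanishes, and
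\[
(a/b)^{\textstyle\cdot}=-\epsilon u\,(a/b)\;,\qquad\dot q=-\sigma u\,q\;.
\]
Thus $|a/b|$ and $q$ are multiplied by the same factor, and (\ref{eq:ratio}) is preserved. The case $u<0$ follows by exchanging $a$ and $b$. The convex set $K$ has interior points, so its points with $u=0$ are limits of its points with $u\ne0$. Continuous dependence on the starting point completes the proof of the claim.

At $\tau=0$ we have $v=p=|a|+|b|$. By Lemma~\ref{le:inv}, $(u,v,p)\in K$ everywhere. Where $u>0$, (\ref{eq:ratio}) gives $|a|\le q(|a|+u)$, that is,
\[
|a|\le\frac{qu}{1-q}=\frac{p-u}2\;.
\]
This is (\ref{eq:ridge}), and the case $u<0$ is symmetric. Where $u=0$ we have $|v|^2\le p\,\re v\le p|v|$, which is again (\ref{eq:ridge}). The inequalities for $a$ and $b$ follow from (\ref{eq:m}).

The real solutions depend continuously on $\sigma$. Hence (\ref{eq:ridge}) bounds the solutions uniformly on the intersection of $\Omega$ with any compact subset of the half-plane. By Lemma~\ref{le:basic}, the part of $\Omega$ in the half-plane is both open and relatively closed. It is therefore the whole half-plane.
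\end{proof}

No larger half-plane $\re\epsilon>-R'$ is possible, since it would contain a larger disc centred at the origin. Nor can the half-plane in general be replaced by a wider sector. For $\alpha=1$ and positive constant data with $u\ne0$, the solution $a=ua_0/(b_0e^{\epsilon u\tau}-a_0)$ has infinitely many poles on a vertical line.

\section{Approximate solution to subdiffusion--reaction equations}

We return to the dimensional variables, taking $t_s=t$. Let $A_0=C_0a_0$ and $B_0=C_0b_0$ be the concentrations in the system without reaction. Evaluating the terms~(\ref{eq:rec}) at $\rho=x/\sqrt{Dt^\alpha}$ and $\tau=1$, we put
\begin{equation}\label{eq:cn}
c_0=\min(a_0,b_0)\;,\qquad c_n=\sum_{j=1}^n\binom{n-1}{j-1}\gamma^ja_j\quad(n\ge1)\;.
\end{equation}
These coefficients do not depend on $k$. With $\zeta$ given by Eq.~(\ref{eq:zeta}), the approximate solution built from the orders $0,\dots,N-1$ is
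\begin{align}
A^{[N]}&=\max(A_0-B_0,0)+C_0\,m^{[N]}\;,\nonumber\\
B^{[N]}&=\max(B_0-A_0,0)+C_0\,m^{[N]}\;,\label{eq:approx}\\
m^{[N]}&=\sum_{n=0}^{N-1}c_n\bigl(\zeta^n-\zeta^{2N-n}\bigr)\;.\nonumber
\end{align}
The subtracted powers are those of the optimal recovery formula for bounded analytic functions \cite{o}. They make $m^{[N]}$ vanish at $\zeta=1$, so the approximation is exact both for $k=0$ and in the limit $k\to\infty$.

\begin{theorem}\label{th:main}
Let $0<\alpha\le1$, and let the initial data satisfy (\ref{eq:data}). For all $x\in\mathbb R^d$, $t>0$ and $k>0$ the solution of Eqs.~(\ref{eq:AB}) is given by the convergent series
\begin{equation}\label{eq:exact}
A=\max(A_0-B_0,0)+C_0\sum_{n=0}^\infty c_n\zeta^n\;,\qquad B=A+B_0-A_0\;.
\end{equation}
For every $N\ge1$,
\begin{equation}\label{eq:err}
|A-A^{[N]}|=|B-B^{[N]}|\le C_0\min\Bigl\{\zeta^N,\ 6\Bigl(\frac dN\Bigr)^{1/3}\Bigr\}\;.
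\end{equation}
For the separated reactants~(\ref{eq:step}) there is an absolute constant $\kappa>0$ such that, for all $N\ge1$,
\begin{equation}\label{eq:low}
\sup_{t>0}|A(0,t)-A^{[N]}(0,t)|\ge\kappa\,C_0N^{-1/3}\;.
\end{equation}
\end{theorem}

For example, the two orders considered in \cite{lkp} give
\[
A^{[2]}=A_0-\zeta^4\min(A_0,B_0)+C_0\gamma\,a_1\,\zeta(1-\zeta^2)\;,
\]
with an error of at most $C_0\zeta^2$ at every time. In general, an accuracy $\eta C_0$ at time $t$ is guaranteed once $N\ge(1+kC_0t^\alpha/\gamma)\ln(1/\eta)$.

The rest of this section proves the theorem. We first estimate how far the two substances can coexist.

\subsection{The depletion estimate}

The exponent in the next lemma is the one predicted by the scaling theory of a planar front \cite{gr,yal}. We need it as an inequality valid for all data and all $\epsilon>0$.

\begin{lemma}\label{le:dep}
For real $\epsilon>0$ we have $m(\rho,1;\epsilon)^3\le11d/\epsilon$.
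\end{lemma}

\begin{proof}
Fix $\rho$ and $\lambda>0$. The formula
\[
\langle h\rangle=\bigl(S_\lambda h(\cdot,0)+\lambda G_\lambda h\bigr)(\rho,1)
\]
defines a probability measure on the points $(\rho',\tau')\in\mathbb R^d\times[0,1]$. We have $v=a+b=|u|+2m$ and $ab\ge m^2$, so
\[
\lambda v-2\epsilon ab\le\lambda|u|+2\lambda m-2\epsilon m^2\le\lambda|u|+\frac{\lambda^2}{2\epsilon}\;.
\]
Also $v(\cdot,0)\le|u(\cdot,0)|+1$ and $G_\lambda1\le1/\lambda$. Applying (\ref{eq:shift}) to $v$, we get
\begin{equation}\label{eq:dep1}
2m(\rho,1)\le E_\alpha(-\lambda)+\bigl\langle|u-u(\rho,1)|\bigr\rangle+\frac\lambda{2\epsilon}\;.
\end{equation}

Next we bound the increments of $u=Su(\cdot,0)$, using $|u(\cdot,0)|\le1$. The heat kernel $g_r$ satisfies $\|\partial_eg_r\|_{L^1}=(\pi r)^{-1/2}$ for each unit vector $e$. By the moment formula for $M_\alpha$,
\begin{equation}\label{eq:grad}
|\nabla u(\cdot,\tau)|\le\frac{\tau^{-\alpha/2}}{\Gamma(1-\alpha/2)}\le\tau^{-\alpha/2}\;.
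\end{equation}
Moreover $r\|\partial_rg_r\|_{L^1}$ is half the mean absolute deviation of a $\chi^2$ variable with $d$ degrees of freedom. It is thus at most $\sqrt{d/2}$. With $\ell=\ln(1/\tau')$ it follows that
\begin{align*}
|u(\rho',\tau')-u(\rho',1)|&\le\min\bigl\{2,\ell\sqrt{d/2}\bigr\}\\
&\le\bigl(2+\sqrt{d/2}\bigr)\frac\ell{1+\ell}\le\bigl(2+\sqrt{d/2}\bigr)(1-\tau')\;.
\end{align*}
The final bound also holds for $\tau'=0$. Together with (\ref{eq:grad}) it gives
\begin{equation}\label{eq:dep2}
|u(\rho',\tau')-u(\rho,1)|\le|\rho'-\rho|+\bigl(2+\sqrt{d/2}\bigr)(1-\tau')\;.
\end{equation}

It remains to average (\ref{eq:dep2}). Applying $-\Delta_\xi$ to the transforms~(\ref{eq:symb}) at $\xi=0$ gives $\langle|\rho'-\rho|^2\rangle=2d\,G_\lambda1\le2d/\lambda$. For $0<\theta<1$, the probability that $1-\tau'>\theta$ is $f(\theta)=E_\alpha(-\lambda\theta^\alpha)$. The function $f$ decreases and satisfies $1-f=\lambda Gf\ge\lambda\theta^\alpha f$. Hence
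\[
f(\theta)\le\frac1{1+\lambda\theta^\alpha}\le\frac1{2\sqrt{\lambda\theta^\alpha}}\;,\qquad
\langle1-\tau'\rangle=\int_0^1f(\theta)\,d\theta\le\frac1{\sqrt\lambda}\;.
\]
Inequalities (\ref{eq:dep1}) and (\ref{eq:dep2}) now yield
\[
2m\le\frac{\frac12+\sqrt{2d}+2+\sqrt{d/2}}{\sqrt\lambda}+\frac\lambda{2\epsilon}\le\frac{5\sqrt d}{\sqrt\lambda}+\frac\lambda{2\epsilon}\;.
\]
The choice $\lambda=(5\sqrt d\,\epsilon)^{2/3}$ gives $m^3\le\frac{27}{64}\cdot25d/\epsilon<11d/\epsilon$.
\end{proof}

\subsection{Convergence and the error bounds}

The map $w\mapsto\gamma w/(1-w)$ takes the unit disc onto the half-plane $\re\epsilon>-\gamma/2$, and it takes $\zeta$ to $kC_0t^\alpha$. By Theorem~\ref{th:half} and Proposition~\ref{pr:series}(b), the function
\[
F(w)=m\Bigl(\rho,1;\frac{\gamma w}{1-w}\Bigr)
\]
is holomorphic in the disc, and $|F|\le1$. Since $w^j(1-w)^{-j}=\sum_{n\ge j}\binom{n-1}{j-1}w^n$ for $j\ge1$, its Taylor coefficients are the numbers~(\ref{eq:cn}). This proves (\ref{eq:exact}).

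Let $\sigma$ be the real part of $\gamma w/(1-w)$, so that
\[
1+\frac{2\sigma}\gamma=\frac{1-|w|^2}{|1-w|^2}\;.
\]
Inequality~(\ref{eq:ridge}), Lemma~\ref{le:dep} and $|F|\le1$ give $|F|^3(1+2\sigma/\gamma)\le1+22d/\gamma\le27d$. Therefore
\begin{equation}\label{eq:F}
|F(w)|\le3d^{1/3}\,\frac{|1-w|^{2/3}}{(1-|w|^2)^{1/3}}\;.
\end{equation}

For $\zeta<|w|<1/\zeta$ we have
\[
\frac{(1-\zeta^2)\,w}{(w-\zeta)(1-\zeta w)}=\sum_{j\in\mathbb Z}\zeta^{|j|}w^j\;.
\]
Integrating term by term, we obtain for $\zeta<r<1$
\begin{equation}\label{eq:int}
F(\zeta)-m^{[N]}=\zeta^N\sum_{n\ge0}c_n\zeta^{|N-n|}
=\frac1{2\pi i}\oint_{|w|=r}\frac{\zeta^N}{w^N}\,\frac{(1-\zeta^2)F(w)\,dw}{(w-\zeta)(1-\zeta w)}\;.
\end{equation}
As $r\to1$, the modulus of $(1-\zeta^2)/[(w-\zeta)(1-\zeta w)]$ tends to the Poisson kernel, whose mean is $1$. Since $|F|\le1$, this gives $|F(\zeta)-m^{[N]}|\le\zeta^N$.

For the uniform bound we take $r=\sqrt\zeta$ in (\ref{eq:int}) and use (\ref{eq:F}):
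\[
|F(\zeta)-m^{[N]}|\le6d^{1/3}\zeta^{N/2}(1-\zeta)^{2/3}\,\frac1{2\pi}\int_{-\pi}^\pi\frac{d\varphi}{|1-re^{i\varphi}|^{1/3}\,|1-r^3e^{i\varphi}|}\;.
\]
By H\"older's inequality the last mean is at most $J(r)^{1/4}J(r^3)^{3/4}$, where
\[
J(r)=\frac1{2\pi}\int_{-\pi}^\pi\frac{d\varphi}{|1-re^{i\varphi}|^{4/3}}
={}_2F_1\bigl(\tfrac23,\tfrac23;1;r^2\bigr)
=\frac{{}_2F_1\bigl(\tfrac13,\tfrac13;1;r^2\bigr)}{(1-r^2)^{1/3}}\;.
\]
The function $J$ is increasing, and by Gauss's formula ${}_2F_1(\frac13,\frac13;1;1)=\Gamma(\frac13)/\Gamma(\frac23)^2<\frac32$. Thus
\[
|F(\zeta)-m^{[N]}|\le9d^{1/3}\zeta^{N/2}(1-\zeta)^{1/3}\le9\Bigl(\frac{2d}{3eN}\Bigr)^{1/3}<6\Bigl(\frac dN\Bigr)^{1/3}\;.
\]
In the second step we used $\zeta\le e^{-(1-\zeta)}$ and maximized over $1-\zeta$. This proves (\ref{eq:err}).

\subsection{Exactness of the uniform rate}

Let the data be given by Eq.~(\ref{eq:step}). Below, $C$, $C_1$, $\kappa_3$ and $\tau_0$ are positive absolute constants. We show that when $\epsilon$ is a large multiple of $N$, the approximation $m^{[N]}$ has already decayed while $m$ has not.

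Put $r=1-1/(2N)$ and suppose that $\epsilon\ge4N$. Then $1-\zeta\le1/\epsilon$ and $\zeta\ge\sqrt r$. The integrand in (\ref{eq:int}) has residue $F(\zeta)$ at $w=\zeta$, so the same integral over this smaller circle equals $-m^{[N]}$. We have $r^{-N}\le2$. For $q=r$, $r/\zeta$ or $r\zeta$ and $|\varphi|\le\pi$, the quantity $|1-qe^{i\varphi}|$ is comparable to $N^{-1}+|\varphi|$. Hence (\ref{eq:F}) gives
\begin{equation}\label{eq:mN}
|m^{[N]}|\le C(1-\zeta)N^{1/3}\int_{-\pi}^\pi\frac{d\varphi}{(N^{-1}+|\varphi|)^{4/3}}\le\frac{6CN^{2/3}}\epsilon\;,\qquad\epsilon\ge4N\;.
\end{equation}

For the lower bound on $m$, fix $\epsilon\ge1$ and consider the solution for all $\tau>0$. By scaling,
\[
m(\rho,\tau;\epsilon)=m(\rho\tau^{-\alpha/2},1;\epsilon\tau^\alpha)\le(11/\epsilon)^{1/3}\tau^{-\alpha/3}\;.
\]
Write $\hat h(\rho)=\int_0^\infty e^{-\tau}h(\rho,\tau)\,d\tau$. By (\ref{eq:symb}) and (\ref{eq:mild}),
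\[
\hat a-\hat a''=\Theta(-\rho)-\epsilon\,\widehat{ab}\;,
\]
so $\hat a$ is continuously differentiable and has a bounded second derivative. The symmetry $b(\rho,\tau)=a(-\rho,\tau)$ gives
\[
\hat a(-\rho)-\hat a(\rho)=\hat u(\rho)=\operatorname{sgn}(\rho)\bigl(1-e^{-|\rho|}\bigr)\;,
\]
whence $\hat a'(0)=-1/2$.

For $\rho>0$ we have $0\le u\le\rho\tau^{-\alpha/2}$ by (\ref{eq:grad}), and therefore $a=m$ and $ab=m(m+u)$. The powers $\tau^{-\alpha/3}$, $\tau^{-2\alpha/3}$ and $\tau^{-5\alpha/6}$ which arise are integrable against $e^{-\tau}$, uniformly in $\alpha$. Consequently
\[
\hat a''(\rho)\le C_1\epsilon^{1/3}\qquad\text{for }0<\rho\le\epsilon^{-1/3}\;,
\]
where we may take $C_1\ge1$. Apply Taylor's formula at $\rho=\epsilon^{-1/3}/(2C_1)$, where $\hat a\ge0$. This gives $\hat a(0)\ge\rho/4$, that is,
\[
\int_0^\infty e^{-\tau}m(0,1;\epsilon\tau^\alpha)\,d\tau\ge2\kappa_3\epsilon^{-1/3}\;,\qquad\kappa_3=\frac1{16C_1}\;.
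\]
By Lemma~\ref{le:dep}, there is $\tau_0\le1$ such that the interval $\tau<\tau_0$ contributes at most $\kappa_3\epsilon^{-1/3}$ to this integral. Hence there is $\epsilon'\ge\tau_0\epsilon$ with $m(0,1;\epsilon')\ge\kappa_3\epsilon^{-1/3}$.

Finally take $\epsilon=\Lambda N$ with $\Lambda\ge4/\tau_0$. At the time when $kC_0t^\alpha=\epsilon'$, inequality~(\ref{eq:mN}) gives
\[
m-m^{[N]}\ge\Bigl(\frac{\kappa_3}{\Lambda^{1/3}}-\frac{6C}{\tau_0\Lambda}\Bigr)N^{-1/3}\qquad\text{at }x=0\;.
\]
The bracket is positive for a sufficiently large absolute constant $\Lambda$. This proves (\ref{eq:low}) and completes the proof of Theorem~\ref{th:main}. \qed

\section{Final remarks}

We have extended the zeroth- and first-order approximation of \cite{lkp} to a complete solution of Eqs.~(\ref{eq:AB}). The partial sums of the original series bound the solution alternately from above and below, but they diverge at long times. The same terms, rearranged as in Eqs.~(\ref{eq:exact}) and~(\ref{eq:approx}), converge at every time and satisfy the explicit error bound~(\ref{eq:err}). Thus the short-time expansion also determines the long-time regime, in which the reaction term is not small.

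We have not optimized the numerical constants. The lower bound~(\ref{eq:low}) concerns the approximations~(\ref{eq:approx}), and we do not claim it for every possible use of $N$ perturbation terms. The equality of the two subdiffusion coefficients, assumed also in \cite{lkp}, is essential to our use of the cone~(\ref{eq:cone}). Whether Theorem~\ref{th:half} holds for unequal coefficients is left open.

\end{document}
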